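\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\dual}{^{\vee}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Arth}{\mathrm{Arth}}
\newcommand{\Fit}{\mathrm{Fit}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title{On primitive sublattices of supersingular $K3$ lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Shimada's theorem comparing the primitive
sublattices of the $K3$ lattice with those of the supersingular $K3$ lattices.
Each embedding is constructed directly from the other, by rescaling the
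bilinear form on one plane and passing to sublattices or overlattices of prime
index.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, a \emph{lattice} is a free $\Z$-module of finite rank with a
non-degenerate $\Z$-valued symmetric bilinear form, and $p$ is an odd prime.

\medskip
Two kinds of even lattices of rank $22$ come from $K3$ surfaces.
The second cohomology group of a complex $K3$ surface is even and unimodular of
signature $(3,19)$. Only one lattice has these properties
(Serre~\cite[Chapter~V]{Serre}), and we write $\Lambda_0$ for it.
A $K3$ surface in characteristic $p$ with Picard number $22$ is called
\emph{supersingular}. By Artin~\cite{Artin} and Rudakov and
Shafarevich~\cite{RS}, its Picard lattice is even of signature $(1,21)$ with
discriminant group $(\Z/p\Z)^{2\sigma}$, where the \emph{Artin invariant}
$\sigma$ lies between $1$ and $10$. Again only one lattice has these properties
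(\cite[Section~1]{RS}), and we write $\Lambda_{p,\sigma}$ for it.

\medskip
Following Shimada~\cite{normal}, we name two conditions. Here $M$ and $L$ are
lattices, and $d$ is an integer prime to $p$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l@{\;\;:\;\;}l}
\Emb(M,L) & \text{$M$ is isometric to a primitive sublattice of $L$.}\\
\Arth(p,\sigma,d) & \text{$(-1)^{\sigma+1}d$ is not a square modulo $p$.}
\end{array}
\]
Our purpose is to give a simpler proof of the main result of~\cite{normal}.

\begin{theorem}[{Shimada~\cite[Theorem~1.1]{normal}}]\label{thm:main}
Consider an even lattice $M$ whose signature $(t_+,t_-)$ satisfies $t_+\le 1$
and $t_-\le 19$. Write $r$ for its rank and $d_M$ for its discriminant.
Assume that $p\nmid 2d_M$ and $1\le\sigma\le 10$.
\begin{itemize}
\item[(1)] For $2\sigma>22-r$, the condition $\Emb(M,\Lambda_{p,\sigma})$ fails.
\item[(2)] For $2\sigma<22-r$, it holds exactly when $\Emb(M,\Lambda_0)$ holds.
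\item[(3)] For $2\sigma=22-r$, it holds exactly when $\Emb(M,\Lambda_0)$ and
$\Arth(p,\sigma,d_M)$ both hold.
\end{itemize}
\end{theorem}

In~\cite[Section~2]{normal} this theorem is applied to compare the
configurations of rational double points on complex and on supersingular normal
$K3$ surfaces. That application is unaffected by the change of proof, and we do
not repeat it.

\medskip
The original proof looks for the orthogonal complement of $M$.
By Nikulin's theory of discriminant forms~\cite{Nikulin}, an embedding exists
when there is an even lattice with a certain signature and discriminant form.
This is decided prime by prime, using the $l$-excess of Conway and
Sloane~\cite[Chapter~15]{CS} and the theorems that produce a rational form, and
then a lattice, from prescribed localizations (Cassels~\cite{Cassels}).
Later work on embeddings into $\Lambda_{p,\sigma}$, such as that of Ohashi and
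Sch\"utt~\cite{OS} and of Wang and Zheng~\cite{WZ}, also computes with local
genus symbols. One can abbreviate the argument by quoting Nikulin's existence
theorem~\cite[Theorem~1.10.1]{Nikulin}, or the local-global principle for
primitive representations by a genus. The passage from local to global then
takes place inside the quoted theorem, whose usual proof needs the $l$-adic
theory of quadratic forms as well as quadratic reciprocity and Dirichlet's
theorem on primes.

\medskip
The proof below has no passage from local to global. We leave $M$ where it is
and alter the lattice around it. Given $M\subset\Lambda_0$, we choose a
positive-definite plane orthogonal to $M$, multiply the form on this plane by
$-pq$ for a suitable prime $q$, and divide one vector by $q$. The result is
$\Lambda_{p,1}$. The same operation leads back from $\Lambda_{p,1}$ to
$\Lambda_0$, and steps of index $p$ connect the various Artin invariants.
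No $l$-adic lattices, Hasse invariants or gluing are needed, and the prime $2$
requires no separate treatment. We quote only the four textbook facts (I)--(IV)
of Section~\ref{sec:modp} and the two uniqueness statements above. The latter
are already part of the formulation of the theorem, and they serve only to
identify the lattices that we construct.

\medskip
Several ingredients have earlier sources. Part~(1) is a familiar bound; compare
Katsura and Sch\"utt~\cite[Theorem~6.1]{KS}. Lemma~\ref{lem:disc} is known; see
Ogus~\cite[Section~3]{Ogus} and~\cite[Proposition~4.1]{normal}.
Changing the Artin invariant by steps of index $p$ is standard; see~\cite{RS},
and Matsumoto~\cite[Proposition~3.17]{Matsumoto} for its use in an embedding
problem. That the complement of a sublattice of rank $20$ and discriminant prime
to $p$ in $\Lambda_{p,1}$ is a binary lattice rescaled by $\pm p$ was observed by
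Shimada and Zhang~\cite{SZ} and Shimada~\cite[Theorem~2]{reduction}.
The factor $-pq$, with an auxiliary split prime $q$, is borrowed from Dorman's
description~\cite{Dorman} of maximal orders in the quaternion algebra ramified at
$p$ and $\infty$, which is also used in~\cite{reduction}.
What we add is to perform this rescaling inside the lattice of rank $22$, so
that it carries $M$ along in either direction, whatever the rank of $M$.

\medskip
Section~\ref{sec:modp} states the quoted facts and proves two lemmas.
Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:remarks} gives an example and a by-product.

\medskip
{\bf Conventions}

(1) The discriminant $\disc L$ is the determinant of a Gram matrix of $L$. Thus
$\disc\Lambda_0=-1$ and $\disc\Lambda_{p,\sigma}=-p^{2\sigma}$. We regard the dual
$L\dual$ as a subgroup of $L\otimes\Q$. The \emph{discriminant group}
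$D_L:=L\dual/L$ has order $|\disc L|$.

(2) A sublattice $M\subset L$ is \emph{primitive} if $L\cap(M\otimes\Q)=M$.
An \emph{overlattice} of $L$ is a lattice containing $L$ with finite index $k$.
Its discriminant is $k^{-2}\disc L$.

(3) A \emph{quadratic space} is a finite-dimensional vector space over $\F_l$,
for an odd prime $l$, with a non-degenerate symmetric bilinear form. Its
discriminant is taken modulo squares, and is $1$ for the zero space.

\section{Quadratic spaces modulo $p$}\label{sec:modp}

The following facts are classical.

\medskip
(I) The signature $(s_+,s_-)$ of an even unimodular lattice satisfies
$s_+\equiv s_-\bmod 8$ (\cite[Chapter~V, \S2]{Serre}). In particular, it is never
$(1,21)$.

\smallskip
(II) A quadratic space over $\F_l$ is determined by its dimension and its
discriminant (\cite[Chapter~IV, \S1.7]{Serre}). Hence a plane $V$ is hyperbolic
if $-\disc V$ is a square, and anisotropic otherwise. A space of dimension
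$\ge 3$ contains planes of both kinds. A space of dimension $2m$ and discriminant
$(-1)^m$ is an orthogonal sum of $m$ hyperbolic planes.

\smallskip
(III) (Quadratic reciprocity; Cox~\cite[Lemma~1.14]{Cox}.) For each integer
$\Delta>0$, there is a homomorphism $\chi:(\Z/4\Delta\Z)^\times\to\{\pm1\}$ such
that $\chi(-1)=-1$ and $\chi(l)=\leg{-\Delta}{l}$ for all primes
$l\nmid 2\Delta$.

\smallskip
(IV) (Dirichlet; \cite[Chapter~VI]{Serre}.) Every invertible residue class
modulo a positive integer contains infinitely many primes.

\begin{lemma}\label{lem:over}
Let $L'$ be an overlattice of odd index $k$ of an even lattice $L$. Then $L'$ is
even. If $M$ is primitive in $L$ and $\disc M$ is prime to $k$, then $M$ is
primitive in $L'$.
\end{lemma}

\begin{proof}
For $x\in L'$, the integer $k^2(x,x)=(kx,kx)$ is even, and hence so is $(x,x)$.
If moreover $x\in M\otimes\Q$, then $kx\in M$ because $M$ is primitive in $L$, and
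$(\disc M)\,x\in M$ because $x\in M\dual$. Therefore $x\in M$.
\end{proof}

For $L=\Lambda_{p,\sigma}$ we have $pL\dual\subset L\subset L\dual$. We equip
$V_L:=L/pL\dual$ with the form $(x,y)\bmod p$, and $D_L=L\dual/L$ with the form
$p\,(x,y)\bmod p$.

\begin{lemma}\label{lem:disc}
For $L=\Lambda_{p,\sigma}$, both $V_L$ and $D_L$ are quadratic spaces over $\F_p$,
of dimensions $22-2\sigma$ and $2\sigma$. Neither $(-1)^{\sigma+1}\disc V_L$ nor
$(-1)^{\sigma}\disc D_L$ is a square.
\end{lemma}

\begin{proof}
Choose a basis $x_1,\dots,x_{22-2\sigma},y_1,\dots,y_{2\sigma}$ of $L\dual$ such
that the $x_i$ and the $py_j$ form a basis of $L$. Pairing the second basis with
the first gives an integer matrix
\[
\begin{pmatrix} G & C\\ p\,C^{T} & H\end{pmatrix}
\]
of determinant $p^{-2\sigma}\disc L=-1$. Modulo $p$, the blocks $G$ and $H$ are
Gram matrices of $V_L$ and $D_L$, and $\det G\cdot\det H\equiv-1$. So both forms
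are non-degenerate, and it suffices to treat $D_L$. If $(-1)^\sigma\disc D_L$
were a square, then $D_L$ would have a totally isotropic subspace of dimension
$\sigma$ by~(II). Its inverse image in $L\dual$ would be a unimodular overlattice
of $L$, even by Lemma~\ref{lem:over}. This contradicts~(I).
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We fix $M$ and $p$ as in Theorem~\ref{thm:main}, and introduce the condition
\[
\Fit(\sigma)\;\;:\;\;
\text{either $2\sigma<22-r$, or else $2\sigma=22-r$ and $\Arth(p,\sigma,d_M)$ holds.}
\]
The theorem says that $\Emb(M,\Lambda_{p,\sigma})$ is equivalent to the
conjunction of $\Emb(M,\Lambda_0)$ and $\Fit(\sigma)$.

\begin{proposition}\label{prop:sigma}
{\rm (a)} $\Emb(M,\Lambda_{p,\sigma})$ implies $\Fit(\sigma)$.

{\rm (b)} If $2\le\sigma\le10$ and $\Fit(\sigma)$ holds, then
$\Emb(M,\Lambda_{p,\sigma})\Leftrightarrow\Emb(M,\Lambda_{p,\sigma-1})$.
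\end{proposition}

\begin{proof}
Let $M\subset L=\Lambda_{p,\tau}$, where $1\le\tau\le10$. Since $p\nmid d_M$, the
form on $M/pM$ is non-degenerate. The map $M/pM\to V_L$ preserves the forms, so
it is injective, and we have an orthogonal decomposition $V_L=(M/pM)\oplus W$.
By Lemma~\ref{lem:disc},
\begin{equation}\label{eq:W}
\dim W=22-r-2\tau,\qquad
\text{$(-1)^{\tau+1}d_M\disc W$ is not a square.}
\end{equation}
Taking $\tau=\sigma$, we obtain~(a).

For~(b), let $M$ be primitive in $L=\Lambda_{p,\sigma}$. As $\dim D_L\ge4$, some
$y\in L\dual$ gives a non-zero isotropic vector of $D_L$. Then $L':=L+\Z y$ is an
overlattice of index $p$, and $D_{L'}$ is a subquotient of $D_L$ of order
$p^{2\sigma-2}$. By Lemma~\ref{lem:over}, $L'\cong\Lambda_{p,\sigma-1}$ and $M$ is
primitive in $L'$.

Conversely, let $M$ be primitive in $L=\Lambda_{p,\sigma-1}$, and
apply~\eqref{eq:W} with $\tau=\sigma-1$. By $\Fit(\sigma)$, either $\dim W\ge3$,
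or $\dim W=2$ and both $(-1)^{\sigma+1}d_M$ and $(-1)^\sigma d_M\disc W$ are
non-squares, so that $-\disc W$ is a square. In either case, some $v\in L$ gives
a non-zero isotropic vector of $W$. The sublattice
\[
L':=\{\,x\in L\mid (x,v)\equiv0\bmod p\,\}
\]
has index $p$ and contains $M$, $v$ and $pL\dual$. Its dual is $L\dual+\Z\,v/p$,
so $D_{L'}$ is killed by $p$. Hence $L'\cong\Lambda_{p,\sigma}$. Being primitive
in $L$, the lattice $M$ is primitive in $L'$.
\end{proof}

\begin{proposition}\label{prop:plane}
If $\Fit(1)$ holds, then
$\Emb(M,\Lambda_0)\Leftrightarrow\Emb(M,\Lambda_{p,1})$.
\end{proposition}

\begin{proof}
We prove both implications at once. Let $M$ be primitive in $L$, where
\[
(L,e,f)=(\Lambda_0,1,p)\qquad\text{or}\qquad (L,e,f)=(\Lambda_{p,1},p,1).
\]
Then $\disc L=-e^2$ and $eL\dual\subset L$, so $e\,(x,y)\in\Z$ for all
$x,y\in L\dual$. Let $N$ be the orthogonal complement of $M$ in $L\dual$.

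\smallskip
\emph{Step 1: choosing the plane.}
We find $u_1,u_2\in N$ such that the integer matrix
$A:=\bigl(e\,(u_i,u_j)\bigr)$ and its determinant $\Delta$ satisfy
\begin{itemize}
\item[(i)] $\leg{-\Delta}{p}=-1$;
\item[(ii)] $A$ is positive-definite if $e=1$, and negative-definite if $e=p$.
\end{itemize}
The orthogonal projection to $M\otimes\Q$ maps $L\dual$ into $M\dual$. Hence
$d_ML\dual\subset M\oplus N$, and the index of $M\oplus N$ in $L\dual$ is prime
to $p$. If $e=1$, it follows that $N/pN$ is a quadratic space of dimension $22-r$
and discriminant $-d_M$. It contains an anisotropic plane by $\Fit(1)$ and~(II).
If $e=p$, it follows that $N$ maps onto $D_L$, which is an anisotropic plane by
Lemma~\ref{lem:disc}. In both cases, lifting a basis of the plane gives
$u_1,u_2\in N$ satisfying~(i).

The signature of $N$ is $(3-t_+,19-t_-)$ if $e=1$, and $(1-t_+,21-t_-)$ if $e=p$.
Since $3-t_+\ge2$ and $21-t_-\ge2$, some $w_1,w_2\in N$ span a definite plane of
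the sign required in~(ii). Replacing $u_i$ by $u_i+npw_i$ for a large integer $n$,
we achieve~(ii) without changing $A\bmod p$.

\smallskip
\emph{Step 2: choosing the prime.}
Since $\Delta>0$ and $p\nmid4\Delta$, there is by~(IV) a prime
$q\nmid 2p\,d_M\Delta$ with
\begin{equation}\label{eq:q}
e+fq\equiv0\mod 4\Delta.
\end{equation}
Multiplying by $e$ gives $pq\equiv-e^2$, so $\chi(p)\chi(q)=-1$ for the
character $\chi$ of~(III). By~(i), we get $\leg{-\Delta}{q}=1$. Thus $A$ is
hyperbolic modulo $q$: there is a row vector $a=(a_1,a_2)\in\Z^2\setminus q\Z^2$
with $aAa^T\equiv0\bmod q$.

\smallskip
\emph{Step 3: rescaling the plane.}
Put $P:=\Q u_1+\Q u_2$. Define a new form $\ang{\;,\;}$ on
$L\otimes\Q=P\oplus P^\perp$ by multiplying the old one by $-fq/e$ on $P$,
keeping it on $P^\perp$, and keeping the two summands orthogonal. Let
$\phi(x):=\bigl((x,u_1),(x,u_2)\bigr)$, so that $\phi(L)\subset\Z^2$. The
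projections of $x$ and $y$ to $P$ have old product $e\,\phi(x)A^{-1}\phi(y)^T$,
and therefore
\[
\ang{x,y}=(x,y)-(e+fq)\,\phi(x)A^{-1}\phi(y)^T.
\]
Since $\Delta A^{-1}$ is an integer matrix, the last term lies in $4\Z$ for
$x,y\in L$ by~\eqref{eq:q}. So the group $L$ with the new form is an even lattice
$L'$, of discriminant $-e^2(fq/e)^2=-f^2q^2$. By~(ii), its signature is $(1,21)$
if $f=p$, and $(3,19)$ if $f=1$. As $M\subset P^\perp$, the form on $M$ has not
changed, and $M$ is a primitive sublattice of $L'$.

\smallskip
\emph{Step 4: removing $q$.}
Put $u:=a_1u_1+a_2u_2\in L\dual\cap P$ and $v:=eu\in L$. We have $v\notin qL$,
because $\phi(v)=aA\not\equiv0\bmod q$. For every $x\in L$,
\[
\ang{v,x}=-fq\,(u,x)\in q\Z,
\qquad\text{and}\qquad
\ang{v,v}=-fq\;aAa^T\in q^2\Z.
\]
Hence $L'':=L'+\Z\,v/q$ is an overlattice of $L'$ of index $q$, and
$\disc L''=-f^2$. By Lemma~\ref{lem:over}, $L''$ is even and contains $M$
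primitively.

If $f=1$, then $L''\cong\Lambda_0$. If $f=p$, then $D_{L''}$ has order $p^2$.
If it were cyclic, generated by the class of $y$, then
$\ang{py,py}=\ang{p^2y,y}\in\Z$, and $L''+\Z\,py$ would be a unimodular
overlattice, contrary to Lemma~\ref{lem:over} and~(I). So
$D_{L''}\cong(\Z/p\Z)^2$, and $L''\cong\Lambda_{p,1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Fit(\sigma)$ fails, then so does $\Emb(M,\Lambda_{p,\sigma})$, by
Proposition~\ref{prop:sigma}(a). If $\Fit(\sigma)$ holds, then $\Fit(\tau)$ also
holds for $1\le\tau<\sigma$, because $2\tau<22-r$.
Propositions~\ref{prop:sigma}(b) and~\ref{prop:plane} now give
\[
\Emb(M,\Lambda_{p,\sigma})\;\Leftrightarrow\;\cdots\;\Leftrightarrow\;
\Emb(M,\Lambda_{p,1})\;\Leftrightarrow\;\Emb(M,\Lambda_0).\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{An example}
Let $M\subset\Lambda_0$ be the Picard lattice of the complex $K3$ surface whose
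transcendental lattice has a basis $u_1,u_2$ with Gram matrix
\[
A=\begin{pmatrix}2&1\\1&2\end{pmatrix}.
\]
Then $r=20$, $d_M=-3$ and $\Delta=3$. For $p=5$ the condition $\Fit(1)$ holds, and
we may take $q=7$ and $a=(2,1)$. So we obtain $\Lambda_{5,1}$ from $\Lambda_0$ by
multiplying the form on the transcendental plane by $-35$ and adjoining
$w:=(2u_1+u_2)/7$. The orthogonal complement of $M$ in $\Lambda_{5,1}$ has the
basis $w,\,u_1-2w$, with Gram matrix $-5A$.

\subsection{Existence of the supersingular lattices}
The constructions that lead from $\Lambda_0$ to $\Lambda_{p,1}$, and from
$\Lambda_{p,\sigma-1}$ to $\Lambda_{p,\sigma}$, do not presuppose that their
targets exist. For $M=0$ the condition $\Fit(\sigma)$ holds for all
$\sigma\le10$. The proof therefore also recovers, for odd $p$, the existence of
the lattices $\Lambda_{p,\sigma}$ established in~\cite{RS}.

\end{document}
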